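# Instantaneous normal modes in liquids: the zero-eigenvalue cusp beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hessian of an instantaneous liquid configuration has eigenvalues of both signs, and their density $\rho(\lambda)$ shows a cusp at $\lambda=0$. This feature has been explained by regarding the liquid as an elastic medium with Gaussian, partly negative shear moduli, but only within mean-field approximations. Here we determine the small-eigenvalue spectrum of this medium, discretized on a lattice, without approximation and at every disorder strength. We prove that in three dimensions $\rho(\lambda)=\rho_0+h_\pm|\lambda|^{1/2}+o(|\lambda|^{1/2})$, with amplitudes fixed by an exact complex elastic tensor. Both $\rho_0$ and the damping of long waves are strictly positive at any disorder, so the instability threshold of the self-consistent Born approximation is absent. We show that the cusp changes direction on the stable side as the disorder grows. We also obtain its finite-size scaling function, which accounts for the $N^{1/3}$ growth of the slope seen in simulations, and the logarithmic singularity that replaces it in two dimensions.

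## I. Introduction

The curvatures of the potential energy sampled by an equilibrium liquid define its instantaneous normal modes (INM). Since the work of Keyes, Stratt and others [1], they have been used to connect the energy landscape with transport. Sastry, Deo and Franz [2] found that their density, plotted against the eigenvalue $\lambda$ rather than the frequency, has a sharp feature at $\lambda=0$.

Taraskin and Elliott [3] traced this feature to translation invariance. Within the coherent-potential approximation (CPA) for unstable lattices, they obtained a square-root singularity in three dimensions and a logarithmic one in two, both governed by a complex effective force constant.

Schirmacher, Bryk and Ruocco [4], and then Mossa, Bryk, Ruocco and Schirmacher [5], described the liquid by heterogeneous-elasticity theory (HET), with Gaussian shear moduli whose variance grows with temperature. In the self-consistent Born approximation (SCBA), Ref. [5] derived a two-sided cusp above a threshold $\gamma_c=1/4$ of the disorder parameter. Its simulations also showed that the slope $\rho'(0)$ grows with the particle number as $N^{1/3}$. Jin, Fan and Baggioli [6] have since found the cusp in several other liquids.

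To our knowledge, all existing derivations in two and three dimensions are of mean-field type. They have no small parameter in the liquid regime, and they disagree with each other: for Gaussian springs the CPA gives no threshold [7]. Classical homogenization theory [8] does not settle the matter, because it needs positive moduli. The obstacles raised by sign changes are discussed in Ref. [9].

Here we treat Gaussian HET on a lattice exactly. Our main result is that, in three dimensions and for every disorder strength,

$$
\rho(\lambda)=\rho_0+h_\pm|\lambda|^{1/2}+o(|\lambda|^{1/2}),\qquad \lambda\to0^\pm,\qquad \rho_0>0, \tag{1}
$$

with $h_\pm$ given by Eq. (21) below. The method is a complex deformation of the disorder that preserves the averaged Green's function and makes the medium dissipative. Deformations and positive commutators go back to Aguilar and Combes and to Mourre [10]. Duerinckx and Shirley [11] used commutators on the probability space for weakly disordered Schrödinger operators, with a truncation that we do not need.

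## II. Theory

We consider a square or cubic lattice, $d=2,3$, with unit spacing and masses. It is either infinite ($L=\infty$) or periodic with a large side $L$. The displacements $u_x$ are interpolated multilinearly in each cell, and the Hessian is defined by

$$
\langle u,Hu\rangle=\sum_x\int_{\text{cell }x}\Big[K_0|\nabla\!\cdot u|^2+2(G_0+\sigma\xi_x)\,|\varepsilon'|^2\Big]. \tag{2}
$$

Here $\varepsilon'$ is the traceless strain, the $\xi_x$ are independent standard Gaussian variables, $\sigma>0$, and $K_0,G_0$ are arbitrary real numbers. The lattice plays the role of the wave-number cutoff of HET.

Expanding the strains of a cell in an orthonormal basis gives

$$
H=H_0+\sigma S^*\xi S,\qquad H_0=K_0V^*V+G_0S^*S .
$$

The shear operator is $(Su)_x=\sum_{j\in\{0,1\}^d}s_ju_{x+j}$, with real matrices $s_j$ whose ranges we may take to span the target space. The dilation $V$ has the same form. We use only that their Fourier symbols obey

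$$
V(0)=S(0)=0,\qquad S(k)^*S(k)\ge c\,k^2 \tag{3}
$$

in the Brillouin zone. The inequality follows from $\int2|\varepsilon'|^2=\int|\nabla u|^2+(1-2/d)\int|\nabla\!\cdot u|^2$. It also holds for the form $\frac43|\nabla\!\cdot u|^2+|\nabla\times u|^2$ of the shear energy used in Ref. [5].

Let $\mathcal G(k,z)$ be the Fourier transform of the averaged resolvent $\mathbb E(H-z)^{-1}$. We write $\int_k$ for $\int d^dk/(2\pi)^d$, or for $L^{-d}\sum_{k\ne0}$ in a periodic sample, where the rigid translations are omitted. The spectrum is then defined by

$$
\mathcal G(z)=\frac1d\int_k\operatorname{tr}\mathcal G(k,z)=\int\frac{\rho(\lambda)\,d\lambda}{\lambda-z},\qquad \operatorname{Im}z>0. \tag{4}
$$

Positive constants $c,C$ may depend on $K_0,G_0,\sigma$, but never on $k$, $z$ or $L$.

### 1. The Bloch representation

Let $\mathcal F$ be the space of square-integrable functions of the $\xi_x$, and let $\Omega$ be the constant function 1. We denote by $P_x$ the average over $\xi_x$ alone, and put $Q_x=1-P_x$. The shifts of the disorder are commuting unitary operators $T_x=e^{i\hat q\cdot x}$. For $L=\infty$ only constants are shift invariant, so $\hat q$ has no spectral weight at zero on $\Omega^\perp$.

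A Bloch field $u_x=e^{ik\cdot x}T_xu$ is specified by one vector $u\in\mathbb C^d\otimes\mathcal F$. On such fields $S$ acts as $S_k=S(k+\hat q)$, and $H$ as

$$
H_k=H_0(k+\hat q)+\sigma S_k^*\xi_0S_k .
$$

This operator changes the Hermite degree $n$ by at most one, with matrix elements $O(\sqrt n)$. Polynomials in the $\xi_x$ are therefore analytic vectors, and form a core by Nelson's theorem [12].

In terms of the $d\times d$ matrix $\Psi(k,z)=(H_k-z)^{-1}\Omega$, the standard Bloch decomposition [11] reads

$$
\mathcal G(k,z)=\mathbb E\,\Psi(k,z),\qquad 
\mathcal R_{xy}=\int_ke^{ik\cdot(x-y)}T_x\Psi(k,z)=\mathcal R_{yx}^{\,T}. \tag{5}
$$

Here $\mathcal R_{xy}$ is the unaveraged resolvent kernel. It is symmetric because $H$ is.

The moduli are unbounded, so we introduce the weight $\Xi=(1+\xi_0^2)^{1/2}$ and the norms

$$
\|v\|_\Xi=\|\Xi^{1/2}v\|,\qquad \|u\|_z^2=\|S_ku\|_\Xi^2+|z|\,\|u\|^2 .
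$$

Operators are understood as forms on the space where $\|u\|_z<\infty$, and $\|\cdot\|_*$ is the dual norm.

### 2. The scattering inequality

A wave cannot cross the medium without becoming dependent on the moduli it meets. To quantify this, put $\mathcal Q=\sum_{|y|\le\ell}Q_y$, with $|y|$ the maximum norm, and $\|v\|_{\mathcal Q}^2=\langle v,\mathcal Qv\rangle$.

We show that there are $\ell$ and $C_1$ with the following property. For every $k$ and $u$, with $v=S_ku$, there is a test vector $\varphi$ such that

$$
\|\varphi\|+\|\Xi S_k\varphi\|\le1,\qquad 
\|v\|\le C_1\big(\|v\|_{\mathcal Q}+|\langle\varphi,H_ku\rangle|\big). \tag{6}
$$

Take $\ell\ge2$, and set $\Pi=\prod_{|y|\le1}P_y$, $w=\Pi v$ and $\varphi=S_k^*\xi_0w$. Write $S(p)S(p)^*=\sum_{|y|\le1}\mathsf g_ye^{ip\cdot y}$, where $\mathsf g_0=\sum_js_js_j^T\ge c_0>0$. Then $S_k\varphi=\sum_y\mathsf g_y\xi_yw_y$. Each translate $w_y$ is independent of $\xi_0$ and $\xi_y$, so $\|\varphi\|+\|\Xi S_k\varphi\|\le C\|w\|$.

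The random part of $H_k$ contributes

$$
\sigma\langle S_k\varphi,\xi_0v\rangle=\sigma\sum_{|y|\le1}\langle\xi_0\xi_yw,\mathsf g_yv_y\rangle .
$$

Replacing $v_y$ by $\Pi v_y$ costs at most $C\|w\|\|v\|_{\mathcal Q}$, since $\|Q_xv_y\|=\|Q_{x-y}v\|$. After the replacement only $y=0$ survives the average, and it gives at least $\sigma c_0\|w\|^2$.

The mean part contributes $\langle\xi_0w,\mathsf M(k+\hat q)v\rangle$, where $\mathsf M=SH_0(S^*S)^{-1}S^*$. By Eq. (3), $\mathsf M(p)$ is continuous on the whole zone, with $\mathsf M(0)=0$. We choose $\ell$ so that a trigonometric polynomial of degree $\ell$ approximates it uniformly within $\sigma c_0/2$. Since $\xi_0w=Q_0\xi_0w$, the polynomial contributes at most $C\|w\|\|v\|_{\mathcal Q}$.

Collecting terms and using $\|v-w\|\le\|v\|_{\mathcal Q}$, we find

$$
|\langle\varphi,H_ku\rangle|\ge\|w\|\big(\tfrac12\sigma c_0\|v\|-C\|v\|_{\mathcal Q}\big).
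$$

Normalizing $\varphi$ gives Eq. (6). If $w=0$, Eq. (6) holds with $\varphi=0$.

### 3. The deformation of the disorder

Given $\ell$ and $\delta>0$, we construct operators $\xi(t)$ on $\mathcal F$, for complex $|t|<t_0$, with three properties.

- **(a)** $\xi(t)=\xi_0\cosh at+\Xi\sinh at+Y(t)$, with $a>0$. The operator $Y(t)$ is bounded and analytic uniformly in $L$, and converges in norm as $L\to\infty$.
- **(b)** For real $t$, $\xi(t)=U(t)\xi_0U(t)^{-1}$. Here $U(t)$ is a real unitary operator that commutes with the shifts, with $U(t)\Omega=\Omega$ and $U(0)=1$.
- **(c)** $B=\xi'(0)\ge\mathcal Q-\delta$.

Property (b) will preserve the averages, and (c) will turn Eq. (6) into dissipation.

*One cell.* Write $\xi=\sinh s$. Functions of one Gaussian variable are then identified with $L^2(ds)$, and $\Omega$ with

$$
\psi(s)=(2\pi)^{-1/4}(\cosh s)^{1/2}e^{-\sinh^2s/4}.
$$

The translation $W(t):f(s)\mapsto f(s+t)$ turns $\xi$ into $\xi\cosh t+\Xi\sinh t$. It moves $\psi$ to $\psi_t$, and $\Xi\psi_t$ is analytic in $L^2$ for $|t|<\pi/4$. We bring $\psi_t$ back to $\psi$ with two reflections,

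$$
O(t)=(1-2P)\Big(1-2\frac{e_te_t^T}{e_t^Te_t}\Big),\qquad e_t=\psi+\psi_t .
$$

Let $X$ be any real antisymmetric operator of finite rank, with $X\Omega=0$ and range in the domain of $\xi$. Then $U_1(t)=e^{tX}O(at)W(at)$ fixes $\Omega$, and $\xi_1(t)=U_1\xi U_1^{-1}$ has the form (a). Its derivative at zero is

$$
B_1=aB_0+[X,\xi],\qquad B_0=\Xi+[O'(0),\xi].
$$

We have $\langle\Omega,B_0\Omega\rangle=0$, because the mean of $\xi_1(t)$ is constant. We claim that for every $\epsilon>0$ one can choose $a>0$ and $X$ so that

$$
B_1\ge Q-\epsilon . \tag{7}
$$

Suppose not. The bounded real symmetric operators $\Xi^{-1/2}(B_1-Q+\epsilon)\Xi^{-1/2}$ then form a convex set disjoint from the open cone of strictly positive operators. The Hahn–Banach theorem gives a nonzero positive functional $\omega$, on forms bounded by $\Xi$, with $\omega(B_1-Q+\epsilon)\le0$ for all $a$ and $X$. Varying $X$ and $a$, we obtain

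$$
\omega([X,\xi])=0,\qquad\omega(B_0)\le0,\qquad\omega(Q)\ge\epsilon\,\omega(1). \tag{8}
$$

Decompose $\omega=\operatorname{tr}(\varrho\,\cdot)+\omega_s$, where $\varrho\ge0$ is of trace class and $\omega_s\ge0$ vanishes on finite-rank operators. The first condition says that the antisymmetric kernel $(\xi-\xi')\varrho(\xi,\xi')$ vanishes between functions of zero mean. Hence, for a locally integrable function $\Phi$,

$$
\varrho(\xi,\xi')=\frac{\Phi(\xi)-\Phi(\xi')}{\xi-\xi'} .
$$

Convolving $\Phi$ with a smooth nonnegative bump averages this kernel over translations, and so keeps it positive semidefinite. By Löwner's theorem [13], a $C^1$ function on the whole real line with a positive semidefinite difference quotient is affine. Thus $\Phi$ is affine, and $\varrho=bP$.

The second condition in Eq. (8) now reads $\omega_s(\Xi)\le0$, which forces $\omega_s=0$ and $b>0$. The third reads $0\ge\epsilon b$. This contradiction proves Eq. (7).

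*Neighboring cells.* Define the antisymmetric operator $Jf=\mathbb E[\xi f]-\xi\,\mathbb E[f]$ on one cell, and put

$$
\mathcal J=\sum_x\sum_{0<|y-x|\le\ell}J_xQ_y .
$$

Every term annihilates $\Omega$. The commutator $B_2=[\mathcal J,\xi_0]$ is bounded. Since $P[J,\xi]P=2P$ and $P[Q,\xi]P=0$, it satisfies $P_0B_2P_0=2P_0\mathcal Q$.

The bounded operator $Z=B_2-\mathcal Q$ therefore has $P_0ZP_0\ge0$. By the Cauchy–Schwarz inequality,

$$
Z\ge-\delta/2-\Gamma Q_0,\qquad\Gamma=\|Z\|+2\|Z\|^2/\delta .
$$

Rescaling $a$ and $X$ in Eq. (7), we arrange $B_1\ge\Gamma Q_0-\delta/2$. Then $B_1+B_2\ge\mathcal Q-\delta$.

We finally set

$$
U(t)=e^{t\mathcal J}\bigotimes_xU_1(t),\qquad 
\xi(t)=\sum_{n\ge0}\frac{t^n}{n!}\operatorname{ad}_{\mathcal J}^{\,n}\xi_1(t),
$$

with $\xi_1(t)$ acting on cell 0. The first commutator is bounded and local. Each further one adds at most one cell to the support of a term, so the $n$th has norm at most $C^nn!$, as usual for spin dynamics [14]. The series thus converges for small $t$, and each term is independent of $L$ once $L$ is large.

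For $L=\infty$, $e^{t\mathcal J}$ is the strong limit of its versions on finite boxes. This limit exists by the same series, applied to local operators acting on $\Omega$. Properties (a)–(c) follow, with $B=B_1+B_2$.

### 4. The continuation across the real axis

We fix the deformation with $\ell$ as in Eq. (6) and $\delta=1/(4C_1^2)$, and define

$$
\mathcal L_k=H_0(k+\hat q)+\sigma S_k^*\xi(t)S_k .
$$

For $\operatorname{Im}t=-\alpha<0$, properties (a) and (b) give $-\operatorname{Im}\xi(t)\ge\alpha(c\,\Xi-C)$, after reducing $t_0$ if necessary. Therefore

$$
-\operatorname{Im}\langle u,(\mathcal L_k-z)u\rangle\ge c\alpha\|S_ku\|_\Xi^2+(\operatorname{Im}z-C_2\alpha)\|u\|^2, \tag{9}
$$

and $\mathcal L_k-z$ is invertible for $\operatorname{Im}z>C_2\alpha$ by the Lax–Milgram lemma.

Take $\operatorname{Im}z$ large. The vector $\Psi_t=(\mathcal L_k-z)^{-1}\Omega$ is then bounded and analytic in the lower half of the $t$-disk. As $t$ tends to a real $t'$, it converges weakly to $U(t')\Psi$. Indeed, any weak limit solves the equation at $t'$ when tested on $U(t')$ applied to polynomials, and these vectors form a core.

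By (b), the boundary values of $\Psi_t$ satisfy both identities of Eq. (5), with the original $\mathcal G(k,z)$. By Schwarz reflection, so does $\Psi_t$ itself. From now on we take $t=-i\alpha$, and write $\Psi$ and $\mathcal R$ for the deformed quantities.

We next reach small $z$. Let $|z|\le1$, $f=(\mathcal L_k-z)u$ and $v=S_ku$. From $z\|u\|^2=\langle u,\mathcal L_ku\rangle-\langle u,f\rangle$ we get

$$
\|u\|_z^2\le C\|v\|_\Xi^2+\|f\|_*^2 . \tag{10}
$$

For the test vector of Eq. (6), $|\langle\varphi,H_ku\rangle|\le\|f\|_*+(|z|^{1/2}+C\alpha)\|u\|_z$. Equation (6) and property (c) then give

$$
\langle v,Bv\rangle\ge\delta\|v\|^2-C\|f\|_*^2-C(|z|+\alpha^2)\|u\|_z^2 .
$$

Property (a) gives $\langle v,Bv\rangle\ge a\|v\|_\Xi^2-C\|v\|^2$. We take the convex combination that cancels $\|v\|^2$ and use Eq. (10), obtaining

$$
\langle v,Bv\rangle\ge(c-C|z|-C\alpha^2)\|u\|_z^2-C\|f\|_*^2 . \tag{11}
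$$

These constants do not depend on $\alpha$.

Now $\xi(-i\alpha)=\xi_0-i\alpha B$, up to a form bounded by $C\alpha^2\Xi$. In the wedge

$$
\mathcal W=\{0<|z|<r_0,\ \operatorname{Im}z>-\theta|z|\},
$$

the imaginary part of $\langle u,f\rangle$ therefore yields

$$
\|f\|_*\|u\|_z+C\|f\|_*^2\ge\big[\alpha(c-Cr_0-C\alpha)-\theta\big]\|u\|_z^2 .
$$

We choose $r_0$ small, then $\alpha$ small with $C_2\alpha<r_0/2$, and then $\theta<1$ small, so that the bracket is positive. Thus

$$
\|u\|_z\le C\|(\mathcal L_k-z)u\|_*,\qquad z\in\mathcal W. \tag{12}
$$

The wedge is connected and meets the region $\operatorname{Im}z>C_2\alpha$. By the method of continuity, $\mathcal L_k-z$ is invertible throughout $\mathcal W$. Consequently $\mathcal G(k,z)$ continues analytically across both real half-axes near zero, and Eq. (5) holds there.

Since $S(k)\mathbb Eu=\mathbb Ev$, we have $(k^2+|z|)|\mathbb Eu|^2\le C\|u\|_z^2$. This bounds $\|\Omega\|_*$, and Eq. (12) gives

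$$
\|\Psi(k,z)\|_z^2+|\mathcal G(k,z)|\le\frac{C}{k^2+|z|},\qquad z\in\mathcal W. \tag{13}
$$

### 5. The low-frequency limit

With Eq. (12) replacing positivity, we can follow the corrector method of Ref. [8]. Collect the strains into $D=(V,S)$ and the moduli into $\mathcal C=\operatorname{diag}(K_0,\,G_0+\sigma\xi(t))$, so that $\mathcal L_k=D_k^*\mathcal CD_k$. In the norm $\|E\|_\Xi$ of a strain, only the shear component is weighted.

On the infinite lattice, let $\mathcal E$ be the space of strains with $\|E\|_\Xi<\infty$ that lie in the $L^2$ closure of the range of $D_0=D(\hat q)$. The strains $D_0\phi$ with polynomial $\phi$ are dense in $\mathcal E$. To see this, apply the Ornstein–Uhlenbeck semigroup. It commutes with $D_0$, maps $L^2$ boundedly into the weighted space, and by Mehler's formula tends strongly to the identity on that space.

Applying Eq. (12) to a polynomial $\phi$, with $k=0$ and $z=ir\to0$, we obtain by density

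$$
\|E\|_\Xi\le C\sup_{E'\in\mathcal E}\frac{|\langle E',\mathcal CE\rangle|}{\|E'\|_\Xi},\qquad E\in\mathcal E .
$$

The adjoint form obeys the same bound, because $\mathcal C^T=\mathcal C$ by (b) and analyticity. For each uniform strain $e$ there is thus a unique $\chi_e\in\mathcal E$ with

$$
\langle E',\mathcal C(e+\chi_e)\rangle=0\quad\text{for all }E'\in\mathcal E. \tag{14}
$$

Writing $D(k)=i\,\mathsf d(k)+O(k^2)$ with $\mathsf d$ real and linear, we define the effective elastic tensor and its acoustic matrix by

$$
\mathsf C_*e=\mathbb E[\mathcal C(e+\chi_e)],\qquad\mathsf A(k)=\mathsf d(k)^T\mathsf C_*\mathsf d(k). \tag{15}
$$

Consider now a sequence with $z\in\mathcal W$, $r=k^2+|z|\to0$, and $L\to\infty$ or $L=\infty$. Periodic samples are identified with boxes centered at the origin. By Eq. (13), $r\mathcal G$ is bounded, and so is $E_r=\sqrt r\,D_k\Psi$ in the weighted norm. Along a subsequence,

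$$
k/\sqrt r\to\kappa,\qquad z/r\to\zeta,\qquad r\mathcal G\to g,\qquad E_r\rightharpoonup E .
$$

The mean of $E$ is $e=i\,\mathsf d(\kappa)g$.

The fluctuating part $E-e$ belongs to $\mathcal E$. Indeed, the trigonometric polynomial $\mathsf Z=\det(D^*D)-D\operatorname{adj}(D^*D)D^*$ satisfies $\mathsf ZD=0$, and for $p\neq0$ the kernel of $\mathsf Z(p)$ is exactly the range of $D(p)$. The local identity $\mathsf Z(k+\hat q)E_r=0$ passes to the weak limit, and $E-e$ has no weight at $\hat q=0$.

Testing the equation for $\Psi$ with a polynomial $\phi$ gives

$$
\langle D_k\phi,\mathcal CE_r\rangle=\sqrt r\,\langle\phi,z\Psi+\Omega\rangle .
$$

The right side tends to zero by Eq. (13). Hence $E=e+\chi_e$. Taking instead $\phi=\Omega$ and dividing by $\sqrt r$, we find $[\mathsf A(\kappa)-\zeta]\,g=1$.

Every point with $\kappa^2+|\zeta|=1$ and $\operatorname{Im}\zeta\ge-\theta|\zeta|$ arises as such a limit, so $\mathsf A(\kappa)-\zeta$ is invertible on this compact set. Summing up,

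$$
\mathcal G(k,z)=[\mathsf A(k)-z]^{-1}+o\Big(\frac1{k^2+|z|}\Big) \tag{16}
$$

as $(k,z,1/L)\to0$ with $z\in\mathcal W$. Moreover, for $k\ne0$ every eigenvalue $\mu$ of $\mathsf A(k)$ satisfies

$$
\operatorname{Im}\mu<-\theta|\mu| . \tag{17}
$$

Equation (16) also shows that $\mathsf A$ does not depend on the deformation used to construct it.

### 6. The short-wavelength contribution

Equation (16) does not yet give the cusp. Short waves could add a singularity of their own, through a self-energy that is not smooth in $z$. We exclude this by exchanging the two arguments of the Green's function, an idea familiar from random conductance models [15].

Since $\mathcal L_k^T=\mathcal L_{-k}$, we have $\partial_z\mathcal G(k,z)=\mathbb E[\Psi(-k,z)^T\Psi(k,z)]$. It is therefore enough to bound the integral of $\|\Psi\|^2$.

Let $m(dp,dk)$ be the positive measure obtained by integrating over $k$ the spectral measure of $p=k+\hat q$ in the vector $\Psi(k,z)$. By Parseval's identity, its Fourier coefficients are

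$$
\int e^{ip\cdot x-ik\cdot y}\,dm=\sum_{x'}\langle\mathcal R_{0x'},\mathcal R_{x,x'+y}\rangle .
$$

Transposing both factors with Eq. (5), and shifting by $-x'$, shows that this expression is symmetric in $x$ and $y$. Thus $m$ is invariant under $(p,k)\mapsto(-k,-p)$.

This map sends the part of $\{|k|>k_0\}$ where $|p|<|k|$ into the set $\{|p|\ge\max(|k|,k_0)\}$. The remaining part already lies in that set. Equations (3) and (13) bound the second moment of $p$, at fixed $k$, by $C/(k^2+|z|)$. Chebyshev's inequality then gives

$$
\int_{|k|>k_0}|\partial_z\mathcal G(k,z)|\le C\int_k\frac1{(k^2+|z|)\max(k^2,k_0^2)} . \tag{18}
$$

For $d=3$ the right side is at most $C/k_0$, uniformly in $z$ and $L$. For $d=2$ and $L=\infty$, it is at most $Ck_0^{-2}[1+\ln(1+k_0^2/|z|)]$.

## III. Results

### 1. The zero-frequency value and the cusp

Take $L=\infty$. By Eq. (13), $\mathcal G(z)$ is analytic in $\mathcal W$, and $z\mathcal G(z)\to0$. The spectrum therefore has no atom at zero, and has a real-analytic density for $0<|\lambda|<r_0$.

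Let $z\to0$ with $\operatorname{Im}z\ge0$, and split the integral for $\mathcal G'(z)$ at $k_0=\nu|z|^{1/2}$. For $|k|\le k_0$, Cauchy's estimate on a disk of radius $\theta|z|/3$ turns Eq. (16) into

$$
\partial_z\mathcal G(k,z)=[\mathsf A(k)-z]^{-2}+o(|z|^{-2}).
$$

By Eq. (18), the rest is at most $|z|^{d/2-2}$ times a quantity that vanishes as $\nu\to\infty$. Hence

$$
\mathcal G'(z)=\frac1d\int_{\mathbb R^d}\frac{d^dk}{(2\pi)^d}\operatorname{tr}[\mathsf A(k)-z]^{-2}+o(|z|^{d/2-2}). \tag{19}
$$

We define $\mathcal A_d=d^{-1}\,\overline{\operatorname{tr}\mathsf A(n)^{-d/2}}$, where the bar averages over unit vectors $n$ and the power is the principal one. For $d=3$ the radial integral is

$$
\int_0^\infty \frac{k^2\,dk}{(\mu k^2-z)^{2}}=\frac\pi4\,\mu^{-3/2}(-z)^{-1/2},\qquad\arg(-z)\in[-\pi,0].
$$

Integrating Eq. (19) in $z$, we obtain

$$
\mathcal G(z)=\mathcal G(0)-\frac{\mathcal A_3}{4\pi}(-z)^{1/2}+o(|z|^{1/2}). \tag{20}
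$$

The imaginary part on the real axis is Eq. (1), with $\rho_0=\operatorname{Im}\mathcal G(0)/\pi$ and

$$
\boxed{\;h_+-ih_-=\frac1{12\pi^2}\,\overline{\operatorname{tr}\mathsf A(n)^{-3/2}}\;} \tag{21}
$$

By Eq. (19), the expansion (1) may also be differentiated once.

It remains to show that $\rho_0>0$. For $\eta>0$, $\operatorname{Im}\operatorname{tr}\mathcal G(k,i\eta)$ is nonnegative at every $k$. On a fixed shell of sufficiently small wave numbers, Eqs. (16) and (17) bound it below by $c/k^2$ as $\eta\to0$. Integrating over this shell gives $\rho_0>0$.

The SCBA amplitudes follow from Eq. (21), up to normalization, if one keeps two transverse branches with the approximate modulus $\frac12-i\sqrt{\gamma-1/4}$. The functional form found in Refs. [3,5] is thus exact, but the SCBA threshold is not. Negative eigenvalues are to be expected from the Gaussian tails alone. Equation (17) says more: the longest waves have complex moduli at every $\sigma>0$.

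### 2. The direction of the cusp

A small change of $(K_0,G_0,\sigma)$ is a small perturbation in the norms of Eq. (12), so the same deformation remains valid. By Eq. (14), $\mathsf A$ and $h_\pm$ are therefore real-analytic in these parameters for $\sigma>0$. Furthermore, $\mathsf A$ is homogeneous of degree one in them.

*Strong disorder.* For $K_0=G_0=0$, the laws of $H$ and $-H$ coincide. Then $\mathcal G(k,i\eta)$ is anti-Hermitian, and so is $\mathsf A$. By Eq. (17) its eigenvalues have argument $-\pi/2$, and Eq. (21) gives $h_+=h_-<0$. For any fixed $K_0,G_0$, homogeneity then implies that $\sigma^{3/2}h_+$ and $\sigma^{3/2}h_-$ tend to a common negative limit as $\sigma\to\infty$.

*Weak disorder.* Let $G_0>0$ and $K_0\ge0$. We use one fixed deformation from Sec. II.3, independent of $\sigma$. It satisfies $-\operatorname{Im}\xi(t)\ge c\,\Xi-C$, and $\operatorname{Re}\xi(t)$ is bounded by $C\,\Xi$. For a small fixed $\beta>0$ and all small $\sigma$,

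$$
\operatorname{Re}\big[(\beta+i)(G_0+\sigma\xi(t))\big]\ge c\,(1+\sigma\Xi),
$$

with $c$ independent of $\sigma$. Equation (12) then holds on the whole positive imaginary axis, and Sec. II.5, applied there, yields the same $\mathsf A$.

Since $\mathbb E\chi_e=0$, testing Eq. (14) with $\chi_e$ gives $\|\chi_e\|=O(\sigma)$. Hence $\mathsf A$ tends to the positive definite acoustic matrix of the mean medium. Its eigenvalues approach the positive axis from below, so $h_+>0>h_-$.

For a medium that is stable on average, the spectrum therefore rises through $\lambda=0$ with infinite slope at weak disorder, and has a sharp peak there at strong disorder. In between, $h_+$ changes sign. By analyticity, each of $h_\pm$ vanishes for at most finitely many $\sigma$.

### 3. Finite-size effects

Take $d=3$ and a periodic sample with $N=L^3$ sites. For $k\ne0$, the subspace $k+\hat q\neq0$ contains $\Omega$ and is invariant under $\mathcal L_k$. On it $\|u\|\le CL\|S_ku\|$, so Eq. (12) bounds the resolvent by $CL^2$ in $\mathcal W$. A Neumann series extends this bound to all $z$ within $c/L^2$ of $\mathcal W$, including $z=0$. The spectrum $\rho_L$ of a finite sample is thus analytic at zero.

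For each integer vector $n\ne0$, Eq. (16) and Vitali's theorem give

$$
L^{-2}\mathcal G(2\pi n/L,\,x/L^2)\to[4\pi^2\mathsf A(n)-x]^{-1},
$$

together with its derivative in $x$, locally uniformly on the real axis. By Eq. (18), the modes with $|n|>\nu$ contribute at most $CL/\nu$ to $\rho_L'$. We conclude that, for every real $x$,

$$
\lim_{L\to\infty}\frac1L\,\rho_L'\Big(\frac x{L^2}\Big)=\frac1{3\pi}\sum_{n\in\mathbb Z^3\setminus0}\operatorname{Im}\operatorname{tr}[4\pi^2\mathsf A(n)-x]^{-2}. \tag{22}
$$

The cusp is rounded on the scale $|\lambda|\sim N^{-2/3}$. In particular,

$$
\rho_L'(0)=\frac{N^{1/3}}{48\pi^5}\sum_{n\ne0}\operatorname{Im}\operatorname{tr}\mathsf A(n)^{-2}+o(N^{1/3}). \tag{23}
$$

For $G_0>0$ and $K_0\ge0$, the argument of Sec. III.2 shows that this coefficient is positive at weak disorder, and can vanish only at isolated values of $\sigma$. The exponent agrees with the soft-sphere data of Ref. [5].

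### 4. Two dimensions

For $d=2$, Eq. (19) reads $\mathcal G'(z)=-\mathcal A_2/(4\pi z)+o(1/|z|)$. Integrating along the real axis, and along a small semicircle, we find as $\lambda\to0^+$

$$
\rho(\pm\lambda)\sim\frac{\operatorname{Im}\mathcal A_2}{4\pi^2}\ln\frac1\lambda,\qquad 
\rho(\lambda)-\rho(-\lambda)\to\frac{\operatorname{Re}\mathcal A_2}{4\pi}. \tag{24}
$$

By Eq. (17), $\operatorname{Im}\mathcal A_2>0$. The logarithmic divergence obtained within the CPA above a critical disorder [3] therefore occurs in this model at every $\sigma>0$.

## IV. Conclusions

The zero-eigenvalue singularity of Gaussian heterogeneous elasticity is an exact property of the model. It is the Debye law of an effective medium with complex moduli, superposed on a strictly positive background. One tensor fixes the long-wavelength Green's function, both amplitudes of the cusp, and its finite-size rounding. Equations (16), (21) and (22) can therefore be compared with each other in simulations without any mean-field input.

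The result has limits. It concerns a lattice medium with independent Gaussian moduli, and the description of a particle liquid by such a medium remains a hypothesis. The tensor $\mathsf C_*$ is characterized by Eqs. (14) and (15), but is not obtained in closed form. We give no rate for the remainders, so the window in which Eq. (1) is accurate may be narrow at weak disorder. We have also not excluded that $h_+$ and $h_-$ vanish together at one of the finitely many exceptional disorder strengths.
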